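# A Localization Theorem for the Gauged Chiral de Rham Complex

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let a compact connected Lie group $G$ act holomorphically on a compact complex manifold $M$. We study the semi-infinite cohomology obtained by gauging the chiral de Rham complex of $M$. It is a vertex algebra valued equivariant theory of the kind requested by Feigin–Frenkel and by Lian–Linshaw–Song. We prove a localization theorem for it in all conformal weights. Its completion at a semisimple element is the corresponding theory for the fixed point set and the centralizer, with one additional term in the differential. This term is an explicit characteristic class of the normal bundle, which at an isolated fixed point reduces to Witten's effective twisted superpotential. As a consequence, we determine exactly when the classes of positive weight are torsion over $S(\mathfrak g^*)^G$. We also obtain a chiral version of the Carrell–Lieberman localization.

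**Contents**

1. Introduction
2. The Gauged Chiral de Rham Complex
3. The Twisted Superpotential
4. Proof of the Localization Theorem
5. Vanishing Theorems

## 1. Introduction

Throughout, $G$ is a compact connected Lie group and $\mathfrak g$ is its complexified Lie algebra. The group acts holomorphically on a compact complex manifold $M$.

The chiral equivariant cohomology $\mathbf H_G$ of Lian and Linshaw [13] combines the chiral de Rham complex $\mathcal Q$ with the semi-infinite Weil algebra $\mathcal W(\mathfrak g)$. Two questions were raised in its later development. In [14], Lian, Linshaw and Song mention a possible relation to gauged sigma models, and ask for a physical reason behind their vanishing theorems for positive weight classes. In section 1.1 of [15], following Feigin and Frenkel [10], they ask for an equivariant theory whose value on a point is the semi-infinite cohomology of the $\beta\gamma$ system $\mathcal S(\mathfrak g)$. The theory $\mathbf H_G$ does not have this property. Moreover, $\mathbf H_G(\mathcal Q(M))$ has no positive weights at all when the action is effective [15].

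Both questions point to the same object, the BRST reduction of the chiral de Rham complex, which we denote by $\mathbb H_G(M)$. That BRST reduction gives the perturbative chiral algebra of a gauge theory is familiar in physics [8], and we claim no originality for the definition. Our subject is how to compute it. Classically this is done by the localization theorem of Atiyah–Bott and Berline–Vergne [2][4], and more finely by descent to the centralizer of a semisimple element [9]. The direct analogue of these results is false for $\mathbb H_G(M)$, because an anomaly remains when the normal directions are removed. We compute this anomaly exactly, for every $G$ and for fixed point sets of any dimension.

The closest earlier results are the following. For linear targets, Witten [21] derived the effective twisted superpotential on the Coulomb branch, and Silverstein and Witten [18] described the superconformal algebra there by free fields. Both arguments are physical. Tan [20] gave a physical interpretation of $\mathbf H_G$ for locally free abelian actions, using a nondynamical gauge field. When $M$ is a point, $\mathbb H_G(M)$ is the vertex algebra of $N=4$ super Yang–Mills theory [3]. Free field realizations were proposed for it in [5], and a realization in type $A$ was obtained from Hilbert schemes in [1]. Positive weight localization theorems for the different theory $\mathbf H_G(\mathcal Q'(M))$ are proved in [15]. They involve no twisting of the differential.

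### *1.1. Outline of main results*

In section 2 we define $\mathbb H_G(M)$. Each weight space is a finitely generated module over $R=S(\mathfrak g^*)^G$, and we describe the completion $\mathbb H_G(M)_s$ at a semisimple element $s$.

The main theorem is stated in section 3 and proved in section 4. Let $L$ be the centralizer of $s$ and $F$ its fixed point set. Under a mild condition on $s$, which is automatic for Hamiltonian actions on Kähler manifolds, there is an isomorphism of vertex algebras
$$
\mathbb H_G(M)_s\cong H\Big(\big(\hat{\mathcal W}(\mathfrak l)\,\hat\otimes\,\mathcal Q^{0,*}(F)\big)_{bas},\ D-\tau\Big),
\qquad
\tau=\big(\operatorname{Tr}\,\log(\mu_s^{-1}\Omega)\,\partial C\big)(0).
$$
Here $D$ is the differential computing $\mathbb H_L(F)$. The matrices $C$ and $\Omega$ are the equivariant connection and curvature of the normal bundle, and $\mu_s$ is the action of $s$ on that bundle.

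In section 5 we prove that an isolated fixed point contributes no positive weights iff the Hessian of the twisted superpotential is nondegenerate. It follows that all positive weight spaces of $\mathbb H_G(M)$ are torsion over $R$ iff the fixed point set $M^T$ of a maximal torus is finite and
$$\det\sum_\ell \frac{\ell\otimes\ell}{\ell}\not\equiv0$$
at every fixed point. The sum runs over the tangent weights. We also localize the ungauged chiral de Rham cohomology at the zeros of a vector field.

The theory treated here is perturbative, and instanton corrections are not considered. The localization theorem gives no information at $s=0$, and it does not compute the algebra $\mathbf H_G(\mathbb C)$ of [13].

### *1.2. Notation*

We follow [13][14] for vertex algebras. Repeated indices are summed, and commutators are graded.

| Symbol | Meaning |
|---|---|
| $T,\ \mathfrak t$ | a maximal torus of $G$ and its complexified Lie algebra |
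| $a(n)$ | the Fourier modes of $a(z)=\sum a(n)z^{-n-1}$ |
| $\partial$ | the translation operator, never a Dolbeault operator |
| $\mathcal V[n]$ | the subspace of weight $n$ |
| $\gamma^a,c^a;\ \beta_a,b_a$ | the generators of $\mathcal W(\mathfrak g)$, of weights $0$ and $1$ respectively |
| $J(0)+K(0)$ | the differential of $\mathcal W(\mathfrak g)$, where $K=\gamma^ab_a$ |
| $L^{\mathcal W}$ | the conformal vector $\beta_a\partial\gamma^a-b_a\partial c^a$ |
| $\mathcal A^{0,*}$ | smooth forms of type $(0,*)$ |
| $v_\xi,\ \bar v_\xi$ | the holomorphic and antiholomorphic parts of the vector field of $\xi$, extended linearly to $\mathfrak g$ |
| $\#c$, etc. | the number of creation modes of the given type in a monomial |

The operator products are $\beta_a(z)\gamma^b(w)\sim b_a(z)c^b(w)\sim\delta_a^b(z-w)^{-1}$. We have $J(0)c=-\frac12[c,c]$ and $J(0)\gamma=-[c,\gamma]$. A vertex algebra is called *classical* if it has no nonzero elements of positive weight.

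## 2. The Gauged Chiral de Rham Complex

### *2.1. The Dolbeault resolution*

We use the Dolbeault resolution $\mathcal Q^{0,*}$ of the holomorphic chiral de Rham sheaf of [17]; compare [7][19]. On an open set $U$ with holomorphic coordinates $x^i$, it is generated by $\mathcal A^{0,*}(U)$, odd fields $\psi^i$ of weight zero, and even and odd fields $p_i,\chi_i$ of weight one. The relations are
$$
p_i(z)f(w)\sim\frac{\partial f}{\partial x^i}(w)\,(z-w)^{-1},\qquad
\chi_i(z)\psi^j(w)\sim\delta_i^j(z-w)^{-1},\qquad
\partial f=\frac{\partial f}{\partial x^i}\,\partial x^i .
$$
Antiholomorphic forms are central and are killed by $\partial$. We call them *constants*. The derivation $\bar\partial$ acts on the coefficients $f$.

Each weight space has a natural finite filtration whose graded pieces are Dolbeault complexes of holomorphic tensor bundles. The chiral de Rham differential $d$ satisfies $dx^i=\psi^i$ and $d\chi_i=p_i$. For a vector field $v=v^i\partial/\partial x^i$ with coefficients in $\mathcal A^{0,*}$, put
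$$\iota_v=v^i\chi_i,\qquad L_v=(-1)^{|v|}d\iota_v .$$
Then $L_v(0)$ acts on functions as $v$, and $L_v(0)\iota_w=\iota_{[v,w]}$.

The same definitions apply when some of the coordinates are formal. The coefficient ring is then $\mathcal A^{0,*}(U)[[y]]$.

**Lemma 2.1.** *Consider a substitution of one of the following two types, with coefficients in $C^\infty(U)$:*

1. *$y\mapsto Hy$, with $H$ an invertible matrix;*
2. *$x\mapsto x+O(y)$ and $y\mapsto y+O(y^2)$, acting on smooth functions by Taylor expansion in the holomorphic variables.*

*It extends to a vertex algebra automorphism which commutes with $d$ and transforms the $\iota_v$ as vector fields. This automorphism conjugates $\bar\partial$ into $\bar\partial+L_\omega(0)$, where $\bar\partial+\omega$ is the conjugate of $\bar\partial$ on the coefficient ring.*

Proof: The coordinate change formulas of [17], and the verification that they preserve the relations, use only the chain rule for holomorphic derivatives. That rule holds for both types of substitution. This proves the first assertion.

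The two derivations in the last assertion commute with $d$. They agree on functions and on the $\iota_v$. These elements and their images under $d$ generate the algebra. $\square$

### *2.2. Semi-infinite equivariant cohomology*

Write $L_a,\iota_a$ for the fields attached to $v_{\xi_a}$, where the $\xi_a$ form a basis of $\mathfrak g$. On $\mathcal W(\mathfrak g)\otimes\mathcal Q^{0,*}(M)$ put
$$
\delta=\bar\partial+J(0)+(c^aL_a)(0)-(\gamma^a\iota_a)(0). \tag{2.1}
$$
The chiral Mathai–Quillen isomorphism of [13] conjugates $\bar\partial+J(0)+K(0)+d$ into $\delta+K(0)+d$, so the latter has square zero. Consider the grading $\#\psi-\#\chi+\#\gamma-\#\beta$. It is preserved by $\delta$ and raised by one by $K(0)+d$. Hence $\delta^2=0$. In other words, $\delta$ is one half of the chiral Cartan differential.

We give $c,\chi,d\bar x$ degree $1$, give $b,\psi$ degree $-1$, and give the even generators degree $0$. Then $\delta$ has degree $1$, and the degrees are bounded in each weight.

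Let $\bar\iota_\xi$ be contraction with $\bar v_\xi$, and put
$$i_\xi=b^\xi(0)+\bar\iota_\xi .$$
This is a derivation, and $[\delta,i_\xi]$ is the infinitesimal action of $\xi$. An element is called *basic* if it is invariant under the group and killed by all $i_\xi$. Only zero modes enter this condition, in contrast with the chiral basic condition of [13].

**Definition 2.2.** *$\mathbb H_G(M)$ is the cohomology of the basic subalgebra of $\mathcal W(\mathfrak g)\otimes\mathcal Q^{0,*}(M)$ with respect to $\delta$.*

For a point, this is the relative semi-infinite cohomology $H^{\infty/2+*}(\hat{\mathfrak g},\mathfrak g;\mathcal S(\mathfrak g))$.

We shall need several completed versions of this complex. In each of them, the weight spaces are degree bounded complexes of Fréchet spaces. They carry a smooth action of a connected subgroup $L\subset G$, contractions $i_\xi$ for $\xi\in\mathfrak l$, and the connection operators $c^{\xi'}(-1)$ for $\xi'\in\mathfrak l^*$. They are therefore $W^*$ modules in the sense of [11].

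**Lemma 2.3.** *An equivariant quasi-isomorphism between two such complexes which commutes with the $i_\xi$ induces a quasi-isomorphism of their basic subcomplexes.*

Proof: The basic cohomology of a $W^*$ module is naturally isomorphic to the cohomology of its Cartan model, by sections 4.2–4.3 of [11]. Let $Z$ be the cone of the given map. Each complex $(S^k\mathfrak l^*\otimes Z)^L$ is acyclic, since averaging makes it a retract of an acyclic complex. Filtering by $k$ shows that the Cartan model of $Z$ is acyclic. $\square$

### *2.3. Completion at a semisimple element*

Fix $s\in\mathfrak t$, and let $S\subset T$ be the smallest subtorus whose complexified Lie algebra contains $s$. No nontrivial character of $S$ vanishes on $s$. The centralizer $L$ of $S$ is connected, and $\mathfrak l=\ker\operatorname{ad}s$. Write $\mathfrak g=\mathfrak l\oplus\mathfrak m$, where $\mathfrak m=\operatorname{im}\operatorname{ad}s$.

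As a vector space,
$$\mathcal W(\mathfrak g)=\Lambda\mathfrak g^*\otimes\mathbb C[\mathfrak g]\otimes\mathcal W_+ .$$
The first two factors are generated by the $c^a(-1)$ and $\gamma^a(-1)$, and $\mathcal W_+$ is generated by the creation modes of positive weight. Let $\hat{\mathcal W}(\mathfrak g)$ be the vertex algebra obtained by replacing $\mathbb C[\mathfrak g]$ with the ring $\hat{\mathcal O}_{\mathfrak g,s}$ of formal power series at $s$. Tensor products with it are completed in each weight.

**Definition 2.4.** *$\mathbb H_G(M)_s$ is the cohomology of the $L$ basic subalgebra of $\hat{\mathcal W}(\mathfrak g)\hat\otimes\mathcal Q^{0,*}(M)$.*

Inclusion gives a vertex algebra homomorphism $\mathbb H_G(M)\to\mathbb H_G(M)_s$.

Choose free generators $P_i$ of the polynomial ring $R=\mathbb C[\mathfrak g]^G$. The fields $P_i(\gamma)$ are closed and basic. Their modes $P_i(\gamma)(-1)$ commute with one another and preserve weights, so they make each weight space an $R$ module. The mode $P_i(\gamma)(-1)$ is multiplication by $P_i$, plus terms which lower $\#\beta$. On the completed complex, the action therefore extends to the completion $\hat R$ of $R$ at $s$.

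**Lemma 2.5.** *The $R$ module $\mathbb H_G(M)[n]$ is finitely generated, and*
$$\hat R\otimes_R\mathbb H_G(M)[n]\cong\mathbb H_G(M)_s[n].$$

Proof: Work in weight $n$, and grade both complexes by
$$\#(c\text{ modes of positive weight})-\#b-\#\psi+\#\chi .$$
The part of $\delta$ which preserves this grading is $\bar\partial$ plus the Chevalley–Eilenberg differential for the zero mode action of $\mathfrak g$. All other terms raise it.

Refine the resulting finite filtration by $\#\beta$ and by the natural filtration of $\mathcal Q^{0,*}$. The graded pieces have the form
$$\Lambda\mathfrak g^*\otimes\mathcal O\otimes E\otimes\mathcal A^{0,*}(M,\mathcal V).$$
Here $\mathcal O$ is $\mathbb C[\mathfrak g]$ or $\hat{\mathcal O}_{\mathfrak g,s}$, $E$ is a finite dimensional $G$ module, and $\mathcal V$ is a holomorphic tensor bundle. On these pieces $R$ acts by multiplication.

Conjugation by the classical Mathai–Quillen map $\exp(c^a(-1)\bar\iota_a)$ identifies the basic subcomplexes with relative Lie algebra cochain complexes, for the full action of $G$. Hodge theory with invariant metrics allows us to replace $E\otimes\mathcal A^{0,*}(M,\mathcal V)$ by the finite dimensional module $E'=E\otimes H^*(M,\mathcal V)$.

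The module $(\mathbb C[\mathfrak g]\otimes E')^G$ is finitely generated over $R$, which proves the first assertion. Since $\hat R$ is flat, it remains to show that
$$
\hat R\otimes_R(\mathbb C[\mathfrak g]\otimes E')^G\longrightarrow H^*(\mathfrak g,L;\hat{\mathcal O}_{\mathfrak g,s}\otimes E')
$$
is an isomorphism.

The map $G_{\mathbb C}\times_{L_{\mathbb C}}\mathfrak l\to\mathfrak g$ is an étale slice at $s$ [16]. Thus the left side is the completion of $(\mathbb C[\mathfrak l]\otimes E')^L$ at the point defined by $s$. As $s$ is central in $\mathfrak l$, this completion is $(\hat{\mathcal O}_{\mathfrak l,s}\otimes E')^L$. The slice also shows that $\hat{\mathcal O}_{\mathfrak g,s}$ is coinduced from $\hat{\mathcal O}_{\mathfrak l,s}$. By Shapiro's lemma, the right side is the same space. $\square$

## 3. The Twisted Superpotential

### *3.1. The normal bundle*

Put $F=M^S$. We call $s$ *admissible* if $F$ is the entire zero set of $v_s$.

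Every element of the real Lie algebra of $T$ is admissible. If $M$ is Kähler and the action is Hamiltonian, every $s\in\mathfrak t$ is admissible. Indeed, the $T$ orbits are then isotropic, so their tangent spaces contain no complex line.

*From now on, $s$ is assumed admissible.*

The normal bundle $N$ of $F$ is the sum of the nontrivial $S$ weight subbundles of $TM|_F$. Choose an $L$ invariant Hermitian metric on $N$. Take a local holomorphic frame adapted to the weight decomposition, with fiber coordinates $y_{hol}$ and Gram matrix $H$, and put
$$y=Hy_{hol}.$$
These are coordinates on $\bar N^*\cong N$, so two such systems differ by an antiholomorphic matrix. We call them *flat coordinates*. A similar use of antiholomorphic frames appears in [19].

Define matrices $\theta$ and $\mu_\xi$, for $\xi\in\mathfrak l$, by
$$\bar\partial y=\theta y,\qquad v_\xi y=\mu_\xi y .$$
The matrix $\mu_s$ is an invertible scalar on each weight subbundle, and it commutes with $\theta$ and the $\mu_\xi$.

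Let
$$\mathcal B=\hat{\mathcal W}(\mathfrak l)\hat\otimes\mathcal Q^{0,*}(F),$$
and let $D$ be the differential (2.1) for the pair $(L,F)$. Define local matrices with entries in $\mathcal B[0]$ by
$$
C=\theta+c^a\mu_a,\qquad \Omega=\gamma^a\mu_a+dC. \tag{3.1}
$$
Here $a$ runs over a basis of $\mathfrak l$. The operator $d$ acts on the factor $\mathcal Q^{0,*}(F)$ and anticommutes with the $c^a$.

The *order* of a monomial in $\mathcal B$ is
$$\#(\gamma-s)-\#\beta+\#c-\#b+\text{Dolbeault degree}.$$
In each weight, orders are bounded below and $\mathcal B$ is complete. The entries of $C$ and $\Omega-\mu_s$ have positive order. Hence we may define
$$
\tau=\big(\operatorname{Tr}\,\log(\mu_s^{-1}\Omega)\,\partial C\big)(0). \tag{3.2}
$$

**Lemma 3.1.** *Under a change of flat coordinates, $C$ is conjugated and then shifted by a constant matrix. For $\xi\in\mathfrak l$, the matrix $i_\xi C$ is constant. Consequently $\Omega$ and $\partial C$ are tensorial and are killed by the $i_\xi$. The derivation $\tau$ is globally defined and commutes with $L$ and with the $i_\xi$.*

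Proof: If $y$ is replaced by $ky$ with $k$ antiholomorphic, then $C$ is replaced by $kCk^{-1}+(\bar\partial k)k^{-1}$.

The matrix $i_\xi C=\mu_\xi+\bar\iota_\xi\theta$ gives the infinitesimal action of $\xi$ on the coordinates $y$. It is antiholomorphic, because $L$ preserves the metric and acts antiholomorphically on $\bar N^*$.

Both $d$ and $\partial$ kill constants. The other assertions follow. $\square$

**Theorem 3.2.** *We have $(D-\tau)^2=0$, and there is an isomorphism of degree-weight graded vertex algebras*
$$\mathbb H_G(M)_s\cong H(\mathcal B_{bas},\,D-\tau).$$

In particular, $\mathbb H_G(M)_s$ is a direct sum over the components of $F$.

The derivation $\tau$ is zero in weight zero, where the theorem reduces to classical descent. At an isolated fixed point with $L=T$, we have
$$
\tau=\Big(\frac{\partial\widetilde W}{\partial\gamma^a}\,\partial c^a\Big)(0),
\qquad
\widetilde W=\sum_\ell\ell(\gamma)\big(\log\ell(\gamma)-1\big),
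$$
where $\ell$ runs over the weights of the linear coordinates. The choice of logarithm changes the field only by a total derivative. The function $\widetilde W$ is the effective twisted superpotential of [21]. In general, (3.2) is the variation of $\operatorname{Tr}\Omega(\log\Omega-1)$ in the direction $\partial C$.

### *3.2. Massive free fields*

We first carry out the local calculation which produces $\tau$.

Let $\mathcal F$ be the free field algebra with generators $y^j,\eta^j$ of weight zero and conjugate fields $q_j,\zeta_j$ of weight one. Each $y^j$ may be even or odd, and $\eta^j$ has the opposite parity. Matrices preserve the parity of the $y^j$, and $\operatorname{Tr}$ is the supertrace for that parity.

Let $\mathcal B_U$ be the algebra $\mathcal B$ over an open set $U\subset F$. For a matrix $X$ with entries in $\mathcal B_U[0]$, write
$$X[y,q]=(X^i_j\,y^jq_i)(0),$$
and define $X[\eta,\zeta]$, $X[y,\zeta]$ and $X[\eta,q]$ in the same way. These are derivations of $\mathcal B_U\hat\otimes\mathcal F$. For example, $X[y,\zeta]$ sends $\eta$ to $Xy$ and kills $y$.

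**Lemma 3.3.** *Suppose that*
$$\delta_0=D+C[y,q]+C[\eta,\zeta]+\Sigma[y,\zeta]$$
*has square zero, where $C$ is odd and $\Sigma$ is even. Let $\Sigma_0$ be an invertible complex matrix commuting with $C$ and $\Sigma$. Assume that the entries of $C$ and $\Sigma-\Sigma_0$ have positive order. Put*
$$
a=\log(\Sigma_0^{-1}\Sigma),\qquad A=a[\eta,\zeta],\qquad A'=(\Sigma_0^{-1}C)[\eta,q],\qquad \kappa=\Sigma_0[y,\zeta].
$$
*Then*
$$
e^{-A'}e^{A}\,\delta_0\,e^{-A}e^{A'}=D-(\operatorname{Tr}a\,\partial C)(0)+\kappa. \tag{3.3}
$$
*If $\epsilon$ is a complex matrix commuting with $C$ and $\Sigma$, then*
$$
\big[\delta_0,\,(\epsilon\Sigma^{-1})[\eta,q]\big]=\epsilon[y,q]+\epsilon[\eta,\zeta]. \tag{3.4}
$$

Proof: The exponentials converge because $A$ and $A'$ raise the order. Applying $\delta_0^2=0$ to $y$ and $\eta$ gives
$$DC=C^2,\qquad D\Sigma=[C,\Sigma].$$
Hence $Da=[C,a]$.

Fields of weight zero commute with one another. By Wick's theorem, the commutator of two operators $X[\cdot,\cdot]$ and $Y[\cdot,\cdot]$ is therefore the commutator of the corresponding linear vector fields, plus a possible double contraction. The double contraction is $\pm(\operatorname{Tr}(\partial X)Y)(0)$, so it vanishes if either matrix is constant. It occurs only for two operators of type $[y,q]$, two of type $[\eta,\zeta]$, or one each of types $[y,\zeta]$ and $[\eta,q]$. For two even matrices, or an even and an odd matrix, of type $[\eta,\zeta]$, the sign is $+$.

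Put $\delta'=D+C[y,q]+C[\eta,\zeta]$ and $\tau'=(\operatorname{Tr}a\,\partial C)(0)$. Then
$$
[A,\delta']=(-Da+[C,a])[\eta,\zeta]+(\operatorname{Tr}(\partial a)C)(0)=-\tau'.
$$
The operator $\tau'$ commutes with $A$ and $A'$. Also $[A,X[y,\zeta]]=-(aX)[y,\zeta]$. Since $e^{-a}\Sigma=\Sigma_0$, we obtain
$$
e^A\delta_0e^{-A}=\delta'-\tau'+\kappa. \tag{3.5}
$$

The second conjugation is a Mathai–Quillen transformation. We have
$$
[A',\kappa]=C[y,q]+C[\eta,\zeta],\qquad
[A',D]=-(\Sigma_0^{-1}C^2)[\eta,q],\qquad
[A',[A',\kappa]]=2(\Sigma_0^{-1}C^2)[\eta,q].
$$
Operators of type $[\eta,q]$ commute with each other, so all higher commutators vanish. Therefore $e^{A'}(D+\kappa)e^{-A'}=\delta'+\kappa$. Together with (3.5), this proves (3.3).

Finally, $[A,X[\eta,q]]=(Xa)[\eta,q]$. So conjugation by $e^A$ turns $(\epsilon\Sigma^{-1})[\eta,q]$ into $h_0=(\epsilon\Sigma_0^{-1})[\eta,q]$. The operator $h_0$ commutes with $\delta'$ and $\tau'$, and
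$$[\kappa,h_0]=\epsilon[y,q]+\epsilon[\eta,\zeta].$$
The right side commutes with $A$, so (3.4) follows from (3.5). $\square$

## 4. Proof of the Localization Theorem

There are three steps. We restrict to the formal neighborhood of $F$, we compute the cohomology of the linearized differential, and we remove the nonlinear terms by an automorphism.

### *4.1. The formal neighborhood*

Choose local holomorphic coordinates $(x,y)$ which linearize $S$, with $F=\{y=0\}$. Setting $\bar y=d\bar y=0$ and expanding in $y$ maps forms on $M$ to $\mathcal A^{0,*}(U)[[y]]$. These rings glue to a resolution of the structure sheaf of the formal neighborhood $\hat M$ of $F$ [23]. We obtain a homomorphism
$$\mathcal Q^{0,*}(M)\to\mathcal Q^{0,*}(\hat M).$$
It is $L$ equivariant and commutes with $\bar\iota_\xi$ for $\xi\in\mathfrak l$. Put
$$\mathcal C=\hat{\mathcal W}(\mathfrak g)\hat\otimes\mathcal Q^{0,*}(\hat M).$$

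**Lemma 4.1.** *Restriction induces an isomorphism $\mathbb H_G(M)_s\cong H(\mathcal C_{bas},\delta)$.*

Proof: By Lemma 2.3 we may drop the basic condition. Filter both complexes by $\#(\gamma-s)-\#\beta+\#c-\#b$. In each weight the filtrations are complete and bounded below.

The leading part of $\delta$ is $\bar\partial-\iota_{v_s}(0)$ plus an operator on the $\mathcal W$ factor. Each graded piece of that factor is finite dimensional. So it suffices to show that restriction is a quasi-isomorphism for $\bar\partial-\iota_{v_s}(0)$. By the Dolbeault lemma, this can be checked on the stalks of the holomorphic sheaves, with differential $\iota_{v_s}(0)$.

Away from $F$, admissibility gives a local holomorphic function $f$ with $v_sf=1$. Then $\iota_{v_s}(0)\,df=1$, so the stalk is acyclic.

At a point of $F$, we have $v_s=\sum\ell_j(s)y^j\partial/\partial y^j$ with every $\ell_j(s)\ne0$. Write $\eta^j=dy^j$, and let $q_j,\zeta_j$ be the fields conjugate to $y^j,\eta^j$. Then $\iota_{v_s}(0)$ is a Koszul differential, sending each mode of $\eta^j$ to a nonzero multiple of the corresponding mode of $y^j$, and likewise $q_j$ to $\zeta_j$. For both convergent and formal coefficients, its cohomology is the stalk of the chiral de Rham sheaf of $F$. $\square$

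We next identify $\hat M$ with the formal neighborhood $\hat N$ of the zero section of $N$, using a holomorphic exponential map as in [12].

Let $\Gamma$ be the Christoffel symbols of the Chern connection of a $G$ invariant Hermitian metric on $M$. For $x\in F$ and $y\in N_x$, solve
$$\ddot z+\Gamma(z,\bar x)(\dot z,\dot z)=0,\qquad z(0)=x,\quad\dot z(0)=y$$
as a formal power series. Here $\Gamma(z,\bar x)$ is the Taylor series of $\Gamma$ at $x$ in the holomorphic variables. The map $(x,y)\mapsto z(1)$ is independent of holomorphic coordinates and is $L$ equivariant. Locally it is a substitution of type 2 in Lemma 2.1.

That lemma gives an equivariant isomorphism of vertex algebras $\mathcal Q^{0,*}(\hat M)\cong\mathcal Q^{0,*}(\hat N)$. It commutes with the $\bar\iota_\xi$, since it is linear over constants. We use it to transport $\delta$. The operator $\bar\partial$ becomes $\bar\partial+L_\omega(0)$, where the components of $\omega$ along $F$ are $O(y)$ and the normal components are $O(y^2)$.

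### *4.2. The linearized differential*

Define the *normal degree* on $\mathcal C$ as follows.

| Fields | Normal degree |
|---|---|
| fiber coordinates $y$ of $N$, and $\eta=dy$ | $1$ |
| their conjugates $q,\zeta$ | $-1$ |
| $\mathfrak m$ components of $c,\gamma$ | $2$ |
| $\mathfrak m$ components of $b,\beta$ | $-2$ |
| fields on $F$, and all $\mathfrak l$ components | $0$ |

Let $E$ be the grading derivation. Each weight space of $\mathcal C$ is the product of its homogeneous pieces, and their normal degrees are bounded below. The group $L$ and the contractions $i_\xi$ preserve the grading.

The vector field $\omega$ has positive normal degree. For $\xi\in\mathfrak l$, the field $v_\xi$ is the linearized action on $N$ plus terms of positive degree. For $\xi\in\mathfrak m$, it has degree at least $-1$, and in (2.1) it is multiplied by a field of degree $2$. Finally, $J$ has no terms of negative degree. Hence
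$$\delta=\delta_0+(\text{terms of positive normal degree}),\qquad\delta_0^2=0.$$

**Lemma 4.2.** *The following hold.*

1. *We have $(D-\tau)^2=0$, and there is a quasi-isomorphism of differential vertex algebras $j:(\mathcal B,D-\tau)\to(\mathcal C,\delta_0)$ which commutes with $L$ and the $i_\xi$.*
2. *There is a derivation $h$ of $\mathcal C$, of normal degree zero, which commutes with $L$ and the $i_\xi$ and satisfies $[\delta_0,h]=E$.*

Proof: Over a small open set $U\subset F$, pass to flat coordinates by Lemma 2.1. This identifies $\mathcal C$ with $\mathcal B_U\hat\otimes\mathcal F$. The algebra $\mathcal F$ has two blocks, one for $N$ and one for $\mathfrak m$. On overlaps, the transition maps are the identity on $\mathcal B$ and act on $\mathcal F$ by constant matrices.

Consider the block for $N$. The fiber component of the vector field in $\bar\partial+(c^aL_a)(0)$ is $w=(Cy)^i\,\partial/\partial y^i$. Since $L_w=-d\iota_w$, we have
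$$L_w(0)=C[y,q]+C[\eta,\zeta]-(dC)[y,\zeta].$$
The term $-(\gamma^a\iota_a)(0)$ contributes $-(\gamma^a\mu_a)[y,\zeta]$. So this block has the form required in Lemma 3.3, with $C$ as in (3.1), $\Sigma=-\Omega$ and $\Sigma_0=-\mu_s$.

In the block for $\mathfrak m$, take $y=c_{\mathfrak m}$ and $\eta=\gamma_{\mathfrak m}$. We have
$$
\delta_0c_{\mathfrak m}=-[c_{\mathfrak l},c_{\mathfrak m}],\qquad
\delta_0\gamma_{\mathfrak m}=-[c_{\mathfrak l},\gamma_{\mathfrak m}]+[\gamma_{\mathfrak l},c_{\mathfrak m}].
$$
This block also has the required form, with $C=-\operatorname{ad}c_{\mathfrak l}$, $\Sigma=\operatorname{ad}\gamma_{\mathfrak l}$ and $\Sigma_0=\operatorname{ad}s$. With respect to a nondegenerate invariant form on $\mathfrak m$, the matrix $\log(\Sigma_0^{-1}\Sigma)$ is symmetric and $\partial C$ is skew. This block therefore contributes nothing to the trace in (3.3).

It follows from (3.3) that locally
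$$\delta_0=e^{-A}e^{A'}(D-\tau+\kappa)e^{-A'}e^A .$$
The operator $\kappa$ kills $\mathcal B_U\otimes1$. Hence $(D-\tau)^2=0$, and
$$j=e^{-A}e^{A'}\big|_{\mathcal B_U\otimes1}$$
is a homomorphism of differential vertex algebras.

We check that these local maps glue. By Lemma 3.1, $A$ is globally defined and commutes with the $i_\xi$. Under a change of flat coordinates, $A'$ changes by an operator $X[\eta,q]$ with $X$ constant. The commutator $[i_\xi,A']$ has the same form. Any such operator commutes with $A'$ and kills $\mathcal B_U\otimes1$. Therefore $j$ is globally defined and commutes with the $i_\xi$. It is $L$ equivariant, since it depends only on the invariant metric.

The complex $(\mathcal F,\kappa)$ is a Koszul complex with cohomology $\mathbb C$, and it is finite dimensional in each weight and normal degree. So $j$ is a quasi-isomorphism over every small open set. In each weight, both sides are bounded complexes of sheaves on $F$. Their terms are acyclic, being built from products of sheaves of $C^\infty$ modules by finite filtrations. Hence $j$ is a quasi-isomorphism on global sections. This proves part 1.

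For part 2, let $\epsilon$ be $1$ on the first block and $2$ on the second, and put $h=(\epsilon\Sigma^{-1})[\eta,q]$. By Lemma 3.1, $h$ is globally defined and commutes with $L$ and the $i_\xi$. Equation (3.4) says that $[\delta_0,h]=E$. $\square$

### *4.3. Removing the nonlinear terms*

**Lemma 4.3.** *There is a vertex algebra automorphism $\Psi$ of $\mathcal C$ which commutes with $L$ and the $i_\xi$ and satisfies $\delta\Psi=\Psi\delta_0$.*

Proof: Put $E'=[\delta,h]$. This derivation commutes with $\delta$ and $L$. It also commutes with $i_\xi$, because $h$ commutes with both $i_\xi$ and $[\delta,i_\xi]$. By Lemma 4.2,
$$E'=E+(\text{terms of positive normal degree}).$$

The lowest component of a nonzero eigenvector of $E'$ with eigenvalue $k$ must have normal degree $k$. Conversely, let $u$ have normal degree $k$. Since $E-k$ is invertible in degrees greater than $k$, we can solve recursively for a unique eigenvector
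$$\Psi(u)=u+\text{higher terms},\qquad E'\Psi(u)=k\Psi(u).$$
Extend $\Psi$ by continuity. It is bijective because it is unitriangular.

Let $u'$ have normal degree $k'$. Since $E'$ is a derivation, $\Psi(u)(n)\Psi(u')$ is an eigenvector with eigenvalue $k+k'$. Its component in that degree is $u(n)u'$, so it equals $\Psi(u(n)u')$. Thus $\Psi$ is a vertex algebra automorphism.

Likewise, $\delta\Psi(u)$ has eigenvalue $k$, and its component of degree $k$ is $\delta_0u$. So it equals $\Psi(\delta_0u)$. The same argument applies to $L$ and the $i_\xi$. $\square$

*Proof of Theorem 3.2:* We have isomorphisms of vertex algebras
$$
H(\mathcal B_{bas},D-\tau)\xrightarrow{\ j\ }H(\mathcal C_{bas},\delta_0)\xrightarrow{\ \Psi\ }H(\mathcal C_{bas},\delta)\longleftarrow\mathbb H_G(M)_s .
$$
The first is given by Lemmas 4.2 and 2.3, the second by Lemma 4.3, and the third by Lemma 4.1. All three preserve degree and weight. $\square$

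**Example 4.4.** *A point.* Here $N=0$ and $\tau=0$, so $\mathbb H_G(pt)_s\cong\mathbb H_L(pt)_s$. For regular $s$, this is the completed free field algebra generated by $\beta_a,\gamma^a,b_a,\partial c^a$, where $a=1,\dots,\operatorname{rank}G$. In particular, $\mathbb H_G(pt)$ is not classical when $\dim G>0$.

## 5. Vanishing Theorems

### *5.1. Isolated fixed points*

Let $p$ be an isolated point of $F$. It is fixed by the connected group $L$. Define a symmetric invariant form on $\mathfrak l$ by
$$B_p(\xi,\xi')=\operatorname{Tr}(\mu_s^{-1}\mu_\xi\mu_{\xi'}).$$
This is the Hessian of the twisted superpotential at $s$.

**Theorem 5.1.** *The summand of $\mathbb H_G(M)_s$ belonging to $p$ is classical iff $B_p$ is nondegenerate. If $B_p$ is degenerate, this summand has a nonzero class of weight two.*

Proof: By Theorem 3.2, the summand is the cohomology of $\hat{\mathcal W}(\mathfrak l)_{bas}$ with respect to $J(0)-\tau$. Grade this complex by the *charge* $\#(\gamma-s)-\#\beta$. Since $s$ is central in $\mathfrak l$, the operator $J(0)$ has charge zero. Write $B=B_p$. Then
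$$\tau=\tau_1+\tau_2+\cdots,\qquad \tau_1=\big(B_{ab}(\gamma-s)^a\partial c^b\big)(0),$$
where $\tau_k$ has charge $k$. We have
$$\tau_1\beta_a=-B_{ab}\,\partial c^b,\qquad\tau_1b_a=-B_{ab}\,\partial\gamma^b .$$

Suppose first that $B$ is nondegenerate. Put $g=B^{ab}\beta_ab_b$. This element is basic. We claim that $J(0)g=0$. The terms of shape $c\beta b$ cancel by invariance of $B$. The term of shape $\gamma\beta\beta$ and the normal ordering correction vanish because the bracket is skew.

We also have $\tau_1g=-L^{\mathcal W}$. Therefore, on the subspace of weight $n$,
$$[J(0)-\tau,\,g(1)]=n+(\text{terms of positive charge}).$$
For $n>0$ this operator is invertible and null homotopic. So there is no cohomology of positive weight.

Now suppose that $\mathfrak k=\ker B$ is nonzero. It is an ideal of $\mathfrak l$. Choose a complementary ideal $\mathfrak l'$.

The element $L^{\mathcal W}$ is basic and killed by $J(0)$. It is also killed by $\tau$, which is the zero mode of a primary field of weight one. Assume that $L^{\mathcal W}=(J(0)-\tau)u$ with $u$ basic. Since $u$ has weight two and degree $-1$, each of its monomials contains a $b$, and hence at most one $\beta$. Taking components of charge zero gives
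$$L^{\mathcal W}=J(0)u_0-\tau_1u_{-1}.$$

Let $\pi:\mathcal W(\mathfrak k)\otimes\mathcal W(\mathfrak l')\to\mathcal W(\mathfrak k)$ take the coefficient of the vacuum in the second factor. That factor has no elements of weight zero and degree $-1$. The operator $\tau_1$ acts on it alone. Hence $\pi J(0)=J(0)\pi$ and $\pi\tau_1=0$.

It follows that the conformal vector of $\mathcal W(\mathfrak k)$ is exact in the basic complex. That complex then has no cohomology of positive weight, contrary to Example 4.4. So the class of $L^{\mathcal W}$ is nonzero. $\square$

**Example 5.2.** *The trace form.* Let $V\neq0$ be a representation of a semisimple group $G$. Let $G\times S^1$ act on $\mathbb P(V\oplus\mathbb C)$, with the circle scaling $V$, and take $s$ to be a generator of the circle. The origin of $V$ is an isolated fixed point. Its form $B_p$ is a nonzero multiple of the trace form of $V$ on $\mathfrak g\oplus\mathbb C$. Hence its summand is classical iff $\mathfrak g$ acts faithfully on $V$.

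Nondegeneracy of this same trace form drives the vanishing of the positive weights in $\mathbf H_G(\mathcal Q(V))$ in section 4.3 of [14]. In the gauged theory, the trace form is the mass matrix of the vector multiplet, and the vanishing says that this multiplet is massive.

### *5.2. The generic part*

For an isolated point $p$ of $M^T$, define a rational function on $\mathfrak t$ by
$$\Delta_p=\det\sum_\ell\frac{\ell\otimes\ell}{\ell},$$
where $\ell$ runs over the weights of $T_pM$ with multiplicity.

**Theorem 5.3.** *The following are equivalent.*

1. *$\mathbb H_G(M)[n]$ is a torsion $R$ module for every $n>0$.*
2. *$\mathbb H_G(M)[2]$ is a torsion $R$ module.*
3. *$M^T$ is finite, and $\Delta_p\not\equiv0$ for every $p\in M^T$.*

Proof: The torus $T$ has finitely many isotropy groups on $M$. So the real elements $s$ with $L=T$ and $F=M^T$ are Zariski dense in $\mathfrak t$, and they are admissible. We use only such $s$.

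By Lemma 2.5, $\mathbb H_G(M)[n]$ is torsion if its completion vanishes at one such $s$. It is not torsion if its completion is nonzero at all of them.

Assume 3, and choose $s$ with $\Delta_p(s)\ne0$ for all $p$. Theorem 5.1 shows that $\mathbb H_G(M)_s$ is classical, which gives 1. Clearly 1 implies 2.

If $\Delta_p\equiv0$ at some isolated fixed point, then 2 fails by Theorem 5.1. It remains to show that 2 fails when $M^T$ has a component $F_0$ of positive dimension.

On $F_0$ we have $D=\bar\partial$, and the $\mu_a$ are constant. Let $L^{F_0}=p_i\partial x^i-\chi_i\partial\psi^i$ be the conformal vector of its chiral de Rham complex. The element $L^{\mathcal W}+L^{F_0}$ is basic. It is closed, since the field in (3.2) is primary of weight one.

The part of $\bar\partial-\tau$ which preserves the Dolbeault degree acts only on the factor $\hat{\mathcal W}(\mathfrak t)$. It kills the weight zero subspace of that factor. Therefore a coboundary has no component which has Dolbeault degree zero and weight zero in $\hat{\mathcal W}(\mathfrak t)$. The corresponding component of our cocycle is $L^{F_0}\neq0$. Hence $\mathbb H_G(M)_s[2]\neq0$. $\square$

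**Corollary 5.4.** *The positive weight spaces of $\mathbb H_G(M)$ are torsion in each of the following cases:*

1. *$M$ is a compact toric manifold and $G$ is its compact torus;*
2. *$M$ is a flag manifold of a semisimple group $G$ which acts with finite kernel.*

*If the tangent weights at some point of $M^T$ sum to zero and $\dim G>0$, then $\mathbb H_G(M)[2]$ is not torsion. For $G=S^1$, all positive weight spaces are torsion iff the fixed points are isolated and none has weight sum zero.*

Proof: In cases 1 and 2, the weights at each fixed point span $\mathfrak t^*$ and lie in an open half space. The form $\sum\ell\otimes\ell/\ell(s)$ is then definite whenever all $\ell(s)$ are positive.

In general this form sends $s$ to $\sum\ell$. It is therefore degenerate when the weights sum to zero. For the circle, it is the weight sum divided by $s$. Now apply Theorem 5.3. $\square$

For example, let the circle act on $\mathbb P^2$ with weights $(0,1,2)$ or $(0,1,3)$. The first action has non-torsion classes of positive weight, and the second has none. By [15], $\mathbf H_{S^1}(\mathcal Q(\mathbb P^2))$ is classical for both.

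### *5.3. The ungauged complex*

The same argument applies to the chiral de Rham cohomology itself. In weight zero, the following result is the localization of Carrell and Lieberman [6].

**Theorem 5.5.** *There is an isomorphism of vertex algebras*
$$
H\big(\mathcal Q^{0,*}(M),\ \bar\partial-\iota_{v_s}(0)\big)\cong
H\big(\mathcal Q^{0,*}(F),\ \bar\partial-\tau_s\big),
\qquad
\tau_s=\big(\operatorname{Tr}\log(1+\mu_s^{-1}d\theta)\,\partial\theta\big)(0).
$$
*If $F$ is finite, the left side is classical.*

Proof: Repeat section 4 without the factor $\hat{\mathcal W}(\mathfrak g)$ and without the basic condition. The comparison with the formal neighborhood was established in the proof of Lemma 4.1. In Lemma 4.2 only the block for $N$ is present, with $C=\theta$ and $\Omega=\mu_s+d\theta$. Lemma 4.3 is unchanged. $\square$

**Example 5.6.** *The twisting cannot be omitted.* Let $N$ be an ample line bundle on an abelian surface $F_0$. Let the circle act on $M=\mathbb P(N\oplus\mathcal O)$ by scaling $N$, so that $F_0$ is a component of the fixed point set.

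Choose a metric of constant curvature and linear coordinates in which $\theta=-\sum_k x^k\,d\bar x^k$. The translation invariant sections of $\mathcal Q^{0,*}(F_0)$ compute its $\bar\partial$ cohomology, and they are preserved by $\tau_s$. Since $\tau_s$ raises the Dolbeault degree, they also compute the twisted cohomology. We find
$$\tau_s\chi_1=\pm\mu_s^{-1}\,d\bar x^1d\bar x^2\,\partial x^2\neq0 .$$
Thus, in weight one, the contribution of $F_0$ is strictly smaller than its chiral de Rham cohomology.
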